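\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}

\title{Monomial algebras\\ and orthogonals of exceptional collections}
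\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the derived category of any finite-dimensional monomial algebra of finite global dimension is the orthogonal of an exceptional collection on a smooth projective variety which has a full exceptional collection. The arrows may carry arbitrary cohomological degrees. It follows that an integer matrix is the Gram matrix of the Euler form of such an orthogonal if and only if its determinant is one. The proof uses an algebra of global dimension two built from overlaps of paths.
\end{abstract}

\section{Introduction}

Let $A=kQ/I$ be the quotient of the path algebra of a finite quiver over a field $k$ by an admissible ideal, and assume that $A$ has finite global dimension. The category $D^b\module A$ need not contain any exceptional object. On the other hand, Orlov \cite{Orlov_glue} proved that it is always an admissible subcategory of $D^b\coh X$ for a smooth projective variety $X$ with a full exceptional collection. His theorem does not describe the complement.

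The complement can be as simple as possible. The derived category of Bondal's quiver has a full exceptional collection of length three, and also an exceptional object whose orthogonal has no exceptional objects. Kuznetsov \cite{Kuznetsov} realized this on a rational threefold, to show that semiorthogonal decompositions do not have the Jordan--H\"older property. One is led to ask how general this phenomenon is:

\begin{question}\label{q:main}
Which categories occur as the orthogonal of an exceptional collection on a smooth projective variety with a full exceptional collection? In particular,
\begin{enumerate}
\item which Euler forms occur, and
\item does $D^b\module A$ occur for every $A$ as above?
\end{enumerate}
\end{question}

We answer (1) completely, and (2) for \emph{monomial} algebras, that is, when $I$ is generated by paths. We do not settle (2) in general. An affirmative answer would imply that the Cartan matrix of every such $A$ has determinant one. This is the Cartan determinant conjecture, which is known for algebras of global dimension two \cite{Zacharia}, for positively graded algebras \cite{Wilson}, and for representation-finite algebras \cite{Enomoto,Chen-Guo}; see \cite{LSZ} for a recent discussion. Monomial algebras are graded, so what is new below is the decomposition of the category, not the value of the determinant.

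The algebraic form of the result is as follows:

\begin{theorem}\label{th:algebra}
Let $A$ be a finite-dimensional monomial algebra of finite global dimension with $n$ vertices, and put $d=\dim_kA$. There are a finite-dimensional algebra $\Gamma$ and a fully faithful functor $\Phi:D^b\module A\to D^b\module\Gamma$ such that
\[
 D^b\module\Gamma=\langle\Delta_1,\dots,\Delta_d\rangle
 =\langle E_1,\dots,E_{d-n},\Phi(D^b\module A)\rangle ,
\]
where $(\Delta_1,\dots,\Delta_d)$ and $(E_1,\dots,E_{d-n})$ are exceptional collections of $\Gamma$-modules.
\end{theorem}

Given a function $\delta$ from the set of arrows to $\bZ$, let $A^\delta$ be the algebra $A$ graded by $\delta$ and regarded as a dg algebra with zero differential. For $\delta=0$ one has $\Perf A^\delta=D^b\module A$. By a \emph{tower} we mean a variety obtained from a point by taking projective bundles finitely many times. A tower is smooth, projective and rational, and it has a full exceptional collection containing the structure sheaf \cite{Orlov_PB}.

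\begin{theorem}\label{th:main}
Let $A$ be a finite-dimensional monomial algebra of finite global dimension, and let $\delta$ be arbitrary. Then there are a tower $X$, an exceptional collection $(F_1,\dots,F_r)$ on $X$, and a semiorthogonal decomposition
\[
 D^b\coh X=\langle F_1,\dots,F_r,\Perf A^\delta\rangle .
\]
\end{theorem}

In particular, the class of $\Perf A^\delta$ in the Grothendieck ring of smooth and proper dg categories \cite{BLL} is the integer $n$. Theorem \ref{th:main} also gives the answer to Question \ref{q:main}(1):

\begin{corollary}\label{cor:euler}
For an integer square matrix $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is a Gram matrix of the Euler form on $K_0(\cA)$, where $\cA$ is the orthogonal of an exceptional collection on a smooth projective variety with a full exceptional collection.
\item $\det M=1$.
\end{enumerate}
\end{corollary}

Orlov \cite{Orlov_twisted} realized all matrices of determinant one as Euler forms of smooth finite-dimensional dg algebras. The additional point in Corollary \ref{cor:euler} is that the complement is generated by an exceptional collection. For gentle algebras, decompositions like the one in Theorem \ref{th:algebra} can be obtained from the surface models of \cite{HKK} by adding marked points. Our argument needs no such model, and allows relations of any length.

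The proof consists of three steps.
\begin{enumerate}
\item We write $A=e\Gamma e$, where $\Gamma$ has one vertex for each non-zero path of $A$ and has global dimension at most two. The closest earlier construction is that of Kalck and Karmazyn \cite{KK}, who study the endomorphism algebra of the sum of the principal monomial ideals when $A$ is ideally ordered. We keep only the morphisms given by overlaps of paths, and then no hypothesis on the ideals is needed.
\item The orthogonal of $D^b\module A$ is generated by the simple modules killed by $e$. We replace them by iterated universal extensions to obtain an exceptional collection. The simple module to start from is found by adapting the argument of Zacharia \cite{Zacharia} and Dlab and Ringel \cite{DR} from projective modules to complexes. A replacement of simple modules by their extensions was carried out explicitly for cyclic quotient surface singularities by Ishii and Ueda \cite{IU}.
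\item We embed $D^b\module\Gamma$ in the derived category of a tower. This follows Orlov's construction \cite{Orlov_glue}, arranged so that the complement stays under control.
\end{enumerate}

Steps 1 and 2 occupy Sections \ref{sc:overlap} and \ref{sc:simple}. Theorem \ref{th:algebra} and its graded version are proved in Section \ref{sc:algebra}. Step 3 and the proof of Theorem \ref{th:main} are in Section \ref{sc:tower}, and Corollary \ref{cor:euler} is proved in Section \ref{sc:euler}.

Modules are finite-dimensional right modules, and paths are composed from left to right. We write $\Hom^i(M,N)=\Hom(M,N[i])$. In a semiorthogonal decomposition or an exceptional collection, there are no morphisms of any degree from a later term to an earlier one.

\section{The algebra of overlaps}\label{sc:overlap}

In this section $A=kQ/I$ is any finite-dimensional monomial algebra. Let $\cB$ be the set of paths which do not belong to $I$, including the trivial ones. It is a basis of $A$ and is closed under taking subpaths. The length of a path $p$ is denoted by $|p|$.

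Let $\Gamma$ be the vector space with a basis consisting of the triples $(p,w,q)$ such that $w\in\cB$, the path $p$ is a prefix of $w$, and $q$ is a suffix of $w$. Define a product by
\begin{equation}\label{eq:product}
 (p,w,q)\cdot(q',q'r,s)=
 \begin{cases}
 (p,wr,s)&\text{if $q=q'$ and $wr\in\cB$},\\
 0&\text{otherwise}.
 \end{cases}
\end{equation}
The right-hand side makes sense, because $q'r$, and hence $s$, is a suffix of $wr$ when $q=q'$.

The product is associative. Indeed, both ways of multiplying $(p,w,q)$, $(q,qr,s)$ and $(s,sr',t)$ give $(p,wrr',t)$ if $wrr'\in\cB$, since $wr$ and $qrr'$ are then in $\cB$ as well, and both give zero otherwise.

The elements $\varepsilon_p=(p,p,p)$ are orthogonal idempotents whose sum is the unit. The function $2|w|-|p|-|q|$ defines a non-negative grading on $\Gamma$, whose degree zero part is spanned by the $\varepsilon_p$. Hence the indecomposable projective modules are $P_p=\varepsilon_p\Gamma$ for $p\in\cB$, and their tops $S_p$ are one-dimensional and pairwise non-isomorphic. If $e$ is the sum of the $\varepsilon_p$ over the trivial paths, then \eqref{eq:product} shows that
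\[
 e\Gamma e\cong A .
\]

\begin{proposition}\label{pr:gamma}
The algebra $\Gamma$ has global dimension at most two, and $D^b\module\Gamma$ has a full exceptional collection of modules $(\Delta_p)_{p\in\cB}$.
\end{proposition}

\begin{proof}
For an arrow $b$ with $pb\in\cB$, left multiplication by $(p,pb,pb)$ is the map $P_{pb}\to P_p$ sending $(pb,w,q)$ to $(p,w,q)$. These maps are injective, and their images are spanned by disjoint sets of basis vectors. Define $\Delta_p$ by the exact sequence
\begin{equation}\label{eq:delta}
 0\to\bigoplus_{b:\,pb\in\cB}P_{pb}\to P_p\to\Delta_p\to0 .
\end{equation}
It has a basis consisting of the triples $(p,p,q)$. Thus $\Delta_p\varepsilon_q$ is one-dimensional if $q$ is a suffix of $p$, and is zero otherwise.

If $p$ is trivial, then $\Delta_p=S_p$. Otherwise write $p=ap'$ with an arrow $a$. Left multiplication by $(p,p,p')$ sends $(p',w,q)\in P_{p'}$ to $(p,aw,q)$ if $aw\in\cB$, and to zero if not. It maps $\bigoplus_bP_{p'b}$ into $\bigoplus_bP_{pb}$, and induces an exact sequence
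\begin{equation}\label{eq:simple}
 0\to\Delta_{p'}\to\Delta_p\to S_p\to0 .
\end{equation}
By \eqref{eq:delta} and \eqref{eq:simple}, every simple module has projective dimension at most two, and the modules $\Delta_p$ generate $D^b\module\Gamma$.

By \eqref{eq:delta}, the space $\Hom^*(\Delta_q,\Delta_p)$ is the cohomology of
\[
 \Delta_p\varepsilon_q\to\bigoplus_b\Delta_p\varepsilon_{qb}.
\]
If $|q|\ge|p|$, then the second term vanishes, and the first is $k$ for $q=p$ and zero otherwise. So the $\Delta_p$ form an exceptional collection for any order of $\cB$ in which the length is non-decreasing.
\end{proof}

\section{From simple objects to exceptional collections}\label{sc:simple}

The aim of this section is the following criterion:

\begin{proposition}\label{pr:criterion}
Let $\cK$ be a $k$-linear triangulated category with objects $S_1,\dots,S_m$ and $T_1,\dots,T_m$ such that
\begin{itemize}
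\item[\rm(a)] the $S_i$ generate $\cK$ under shifts and cones,
\item[\rm(b)] $\Hom^t(S_i,S_j)$ is finite-dimensional, vanishes unless $0\le t\le2$, and has dimension $\delta_{ij}$ for $t=0$, and
\item[\rm(c)] $\Hom^t(T_i,S_j)$ is $k$ if $i=j$ and $t=0$, and is zero otherwise.
\end{itemize}
Then $\cK$ has a full exceptional collection of length $m$, whose members are obtained from the $S_i$ by iterated universal extensions.
\end{proposition}

We use the following standard fact \cite{AlNofayan}. If a triangulated category is generated by objects $S_i$ with $\Hom^{<0}(S_i,S_j)=0$ and $\dim\Hom(S_i,S_j)=\delta_{ij}$, then their extension closure $\cH$ is the heart of a bounded t-structure, every object of $\cH$ has finite length, and the $S_i$ are the simple objects of $\cH$. We write $H^t$ for the cohomology functors of this t-structure.

By (c), the functor $\Hom(T_i,-)$ is exact on $\cH$, and
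\begin{equation}\label{eq:proj}
 \Hom^t(T_i,M)\cong\Hom(T_i,H^tM)
\end{equation}
for all $M\in\cK$. The highest non-zero cohomology of $T_i$ has a simple quotient, so it lies in degree zero by (c). In particular $T_i\in\cK^{\le0}$.

Let $M\in\cK^{\le0}$, so that $\Hom(M,S_l)=\Hom(H^0M,S_l)$. By \eqref{eq:proj}, the top of $H^0M$ can be covered by a morphism
\[
 T(M):=\bigoplus_lT_l^{\oplus\dim\Hom(M,S_l)}\to M
\]
which induces an isomorphism on $\Hom(-,S_l)$ for every $l$. This morphism is surjective on $H^0$. Complete it to a triangle
\begin{equation}\label{eq:omega}
 \Omega M\to T(M)\to M\to\Omega M[1].
\end{equation}
The long exact sequences show that
\begin{itemize}
\item $\Omega M\in\cK^{\le0}$,
\item the morphism $\Omega M\to T(M)$ induces zero on $\Hom(-,S_l)$, and
\item $\Hom^t(\Omega M,S_l)\cong\Hom^{t+1}(M,S_l)$ for $t\ge0$.
\end{itemize}
By (b) one has $\Hom^*(\Omega^3S_j,S_l)=0$ for all $l$. Hence $\Omega^3S_j=0$ by (a), and
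\begin{equation}\label{eq:omega2}
 \Omega^2S_j\cong\bigoplus_lT_l^{\oplus\dim\Hom^2(S_j,S_l)} .
\end{equation}
We assume $m\ge1$ in the next two lemmas.

\begin{lemma}\label{lm:vertex}
There is an index $i$ such that $\Hom^2(S_j,S_i)=0$ for all $j$.
\end{lemma}

\begin{proof}
Put $T=\bigoplus_lT_l$, and let $J\subset\End T$ be the two-sided ideal of endomorphisms which induce zero on $\Hom(T,S_l)$ for all $l$. By \eqref{eq:proj}, the map $\End T\to\End H^0T$ is bijective. Elements of $J$ send $H^0T$ into its radical, so $J$ is nilpotent.

Let $h\ge0$ be the largest integer such that $H:=H^{-h}T$ is non-zero. The algebra $\End T$ acts on $H$. Take $c\ge0$ such that $N:=J^cH$ is non-zero and $JN=0$. The subobject $N$ is preserved by the projections onto the summands $T_l$. Hence there is an $i$ such that $H^{-h}T_i$ has a non-zero subobject $N_i$ killed by $J$.

Fix $j$, and let $f:\Omega^2S_j\to T(\Omega S_j)$ be the morphism in \eqref{eq:omega} for $M=\Omega S_j$. In the exact sequence
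\[
 H^{-h-2}(S_j)\to H^{-h-1}(\Omega S_j)\to H^{-h-1}(T_j)
\]
the outer terms vanish. Therefore $H^{-h-1}(\Omega S_j)=0$, and $H^{-h}(f)$ is injective. On the other hand, $f$ is a morphism between direct sums of the $T_l$, all of whose components lie in $J$. If $T_i$ occurred in \eqref{eq:omega2}, then $H^{-h}(f)$ would kill a copy of $N_i$. Thus $T_i$ does not occur, which means that $\Hom^2(S_j,S_i)=0$.
\end{proof}

\begin{lemma}\label{lm:loop}
For an index $i$ as in Lemma \ref{lm:vertex}, the object $S_i$ is exceptional.
\end{lemma}

\begin{proof}
Suppose that $g:=\dim\Hom^1(S_i,S_i)$ is positive. We construct objects $M_\ell\in\cH$ of length $\ell$ for all $\ell\ge1$, such that all composition factors of $M_\ell$ are $S_i$ and $\Hom(M_\ell,S_i)=k$.

Put $M_1=S_i$. Given $M_\ell$, one has $\Hom^t(M_\ell,S_i)=0$ for $t\ge2$, so that
\[
 1-\dim\Hom^1(M_\ell,S_i)=\chi(M_\ell,S_i)=\ell(1-g)\le0 .
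\]
Hence there is a non-split extension $0\to S_i\to M_{\ell+1}\to M_\ell\to0$. The connecting map $\End S_i\to\Hom^1(M_\ell,S_i)$ is injective, which gives $\Hom(M_{\ell+1},S_i)=k$.

Now $T(M_\ell)=T_i$, so every $M_\ell$ is a quotient of $H^0T_i$. This is impossible, since $H^0T_i$ has finite length.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:criterion}]
We use induction on $m$, the case $m=0$ being trivial. Renumber the objects so that $S:=S_m$ is as in Lemmas \ref{lm:vertex} and \ref{lm:loop}. For $j<m$, the space $\Hom^*(S_j,S)$ is concentrated in degree one. The universal extension
\begin{equation}\label{eq:universal}
 0\to\Hom^1(S_j,S)^\vee\otimes S\to S_j'\to S_j\to0
\end{equation}
therefore satisfies $\Hom^*(S_j',S)=0$. If $\cK'$ is the triangulated subcategory generated by $S_1',\dots,S_{m-1}'$, then
\[
 \cK=\langle S,\cK'\rangle ,
\]
and $\cK'$ consists of all the objects $M$ with $\Hom^*(M,S)=0$. In particular $T_j\in\cK'$ for $j<m$.

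For $M\in\cK'$ and $l<m$ one has $\Hom^*(M,S_l')\cong\Hom^*(M,S_l)$. Taking $M=T_j$ gives (c) for the objects $S_j'$ and $T_j$ of $\cK'$. Taking $M=S_j'$ and applying $\Hom^*(-,S_l)$ to \eqref{eq:universal} gives (b), because $\Hom^*(S,S_l)$ is concentrated in degrees one and two. The induction hypothesis thus applies to $\cK'$.
\end{proof}

\section{Proof of Theorem \ref{th:algebra}}\label{sc:algebra}

Assume from now on that $A$ has finite global dimension, and let $\Gamma$ and $e$ be as in Section \ref{sc:overlap}.

\begin{proof}[Proof of Theorem \ref{th:algebra}]
Since $A$ has finite global dimension, the functor
\[
 \Phi=-\otimes^{\mathbf L}_Ae\Gamma:D^b\module A\to D^b\module\Gamma
\]
is well-defined. It is left adjoint to the exact functor $M\mapsto Me$, and it is fully faithful since $e\Gamma e=A$. This gives a semiorthogonal decomposition
\[
 D^b\module\Gamma=\langle\cK,\Phi(D^b\module A)\rangle ,
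\]
where $\cK$ consists of the complexes whose cohomology modules are killed by $e$.

The category $\cK$ is generated by the $d-n$ simple modules $S_p$ with $|p|>0$. These satisfy condition (b) of Proposition \ref{pr:criterion} by Proposition \ref{pr:gamma}. For $|p|>0$, let $T_p\in\cK$ be the cone of the adjunction morphism $\Phi(P_pe)\to P_p$. Then
\[
 \Hom^*(T_p,S_q)\cong\Hom^*(P_p,S_q)
\]
for $|q|>0$, which is condition (c). Hence $\cK$ has a full exceptional collection $(E_1,\dots,E_{d-n})$, whose members are iterated extensions of modules and therefore modules. The collection $(\Delta_p)$ is given by Proposition \ref{pr:gamma}.
\end{proof}

\begin{example}
Let $Q$ have arrows $a,c:1\to2$ and $b:2\to1$, and let $I=(ab,bc)$. Then $A$ has global dimension three, and
\[
 \cB=\{e_1,e_2,a,b,c,ba,cb,cba\}.
\]
In the basis of projective modules, the Euler quadratic form is $2(x+y)^2$, so $D^b\module A$ has no exceptional objects. Theorem \ref{th:algebra} exhibits it as the orthogonal of six exceptional modules in a category with a full exceptional collection of length eight.
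\end{example}

Now fix a degree function $\delta$ on the arrows, and extend it additively to paths. Give the element $(p,pr,q)$ of $\Gamma$ the degree $\delta(r)$. By \eqref{eq:product} this is a grading, which restricts to the given grading on $e\Gamma e=A$. Let $\Gamma^\delta$ be the resulting dg algebra with zero differential.

\begin{proposition}\label{pr:graded}
The category $\Perf\Gamma^\delta$ has a full exceptional collection of length $d$, and a semiorthogonal decomposition
\[
 \Perf\Gamma^\delta=\langle E_1^\delta,\dots,E_{d-n}^\delta,\Perf A^\delta\rangle
\]
with exceptional objects $E_i^\delta$.
\end{proposition}

\begin{proof}
Let $\gr\Gamma$ be the category of finite-dimensional graded modules. Taking the total complex of a finite graded projective resolution defines an exact functor $\Tot:D^b\gr\Gamma\to\Perf\Gamma^\delta$. It sends the grading shift to the cohomological shift, and
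\[
 \Hom^t(\Tot M,\Tot N)\cong\bigoplus_{i+j=t}\Ext^i_{\gr\Gamma}(M,N(j))
\]
for graded modules $M$ and $N$. The sum of these spaces over $t$ is $\Ext^*_\Gamma(M,N)$. Therefore $\Tot$ takes graded modules which form an exceptional collection in $D^b\module\Gamma$ to an exceptional collection.

The modules $S_p$ and $\Delta_p$ are graded, and the maps in \eqref{eq:delta} and \eqref{eq:simple} are homogeneous. Hence $(\Tot\Delta_p)$ is a full exceptional collection.

The space $\Ext^1$ between graded modules is graded, so a universal extension \eqref{eq:universal} of graded modules is an exact sequence of graded modules. Thus the $E_i$ are graded. The triangulated category generated by the objects $E_i^\delta:=\Tot E_i$ contains $\Tot S_p$ for $|p|>0$, and it is right orthogonal to $e\Gamma^\delta$.

The cone of $\Phi(\Gamma e)\to\Gamma$ is a bounded complex of graded modules whose cohomology is killed by $e$. The object $\Phi(\Gamma e)$ is a bounded complex of sums of grading shifts of summands of $e\Gamma$. Hence $e\Gamma^\delta$ and the $E_i^\delta$ generate $\Perf\Gamma^\delta$ as a thick subcategory. The left orthogonal of the $E_i^\delta$ is therefore the thick subcategory generated by $e\Gamma^\delta$, which is $\Perf A^\delta$.
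\end{proof}

\section{Towers of projective bundles}\label{sc:tower}

We first turn a complex into a vector bundle by taking a product with a projective space.

\begin{lemma}\label{lm:bundle}
Let $G$ be a complex of vector bundles on a variety $Z$, concentrated in degrees $0,\dots,N$ with $N\ge1$, and let $\rho:Z\times\bP^N\to Z$ be the projection. Then there is a vector bundle $\cE$ of rank at least two on $Z\times\bP^N$ such that $\mathbf R\rho_*\cE\cong G$.
\end{lemma}

\begin{proof}
Let $K$ be the acyclic Koszul complex on $\bP^N$, with $K^{-j}=\Lambda^jk^{N+1}\otimes\cO(-j)$ for $0\le j\le N+1$. Then $G\boxtimes K$ is a bounded acyclic complex of vector bundles. The kernel $\cE_0$ of its differential in degree zero is therefore a vector bundle, and it is quasi-isomorphic to the stupid truncation $\sigma_{\ge0}(G\boxtimes K)$.

This truncation is made of the terms $G^i\boxtimes K^{-j}$ with $0\le j\le i\le N$. Those with $j=0$ form the subcomplex $\rho^*G$, and all the others have vanishing direct images. Hence $\mathbf R\rho_*\cE_0\cong G$, and we can take $\cE=\cE_0\oplus(\cO_Z\boxtimes\cO(-1))^{\oplus2}$.
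\end{proof}

The following proposition is due to Orlov \cite{Orlov_glue}, apart from the assertion on the complement.

\begin{proposition}\label{pr:tower}
Let $\cD$ be the homotopy category of a proper pretriangulated dg category, and assume that $\cD$ has a full exceptional collection. Then there are a tower $X$ and a fully faithful embedding $\cD\to D^b\coh X$, compatible with dg enhancements, whose right orthogonal is generated by an exceptional collection.
\end{proposition}

\begin{proof}
We use induction on the length of the collection. For $\cD=0$ let $X$ be a point. In general write $\cD=\langle\cD',E\rangle$, where $E$ is the last member of the collection, and let $\cD'\subset D^b\coh Z$ be given by the induction hypothesis.

The restriction of $\mathbf R\!\Hom(-,E)$ to $\cD'$ is represented, as a dg module, by an object $G\in\cD'$. After shifting $E$, we may assume that $G$ is a complex on $Z$ as in Lemma \ref{lm:bundle}. Put $Y=Z\times\bP^N$, let $\cE$ be the bundle given by that lemma, and let $\pi:X\to Y$ be the projective bundle with $\mathbf R\pi_*\cO_\pi(1)\cong\cE$. Then $X$ is a tower. We embed $\cD'$ into $D^b\coh X$ by $\pi^*\rho^*$.

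The line bundle $\cO_\pi(1)$ is exceptional. For $F\in\cD'$ one has
\[
 \mathbf R\!\Hom(\cO_\pi(1),\pi^*\rho^*F)=0
\]
because $\cE$ has rank at least two. Moreover, the morphism $\pi^*\rho^*G\to\pi^*\cE\to\cO_\pi(1)$ induces a quasi-isomorphism
\[
 \mathbf R\!\Hom(F,G)\to\mathbf R\!\Hom(\pi^*\rho^*F,\cO_\pi(1)).
\]
Thus $E$ and $\cO_\pi(1)$ define quasi-isomorphic dg modules over $\cD'$. A pretriangulated dg category with a two-term semiorthogonal decomposition is determined up to quasi-equivalence by its components and the bimodule between them \cite[Section 4]{KL}. Hence $\langle\cD',\cO_\pi(1)\rangle\cong\cD$.

By the projective bundle formula \cite{Orlov_PB}, one has
\[
 D^b\coh X=\langle\pi^*D^b\coh Y,\ \pi^*D^b\coh Y\otimes\cO_\pi(1),\ \dots\rangle .
\]
By the same formula for $\rho$ and the induction hypothesis, the first component decomposes into $\cD'$ and exceptional objects. Each of the other components has a full exceptional collection, and in the second we can choose one containing $\cO_\pi(1)$. Mutating every member other than $\cD'$ and $\cO_\pi(1)$ to the left of these two gives a full exceptional collection in the right orthogonal of $\cD$.
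\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Proposition \ref{pr:tower} to $\cD=\Perf\Gamma^\delta$, and decompose $\cD$ further by Proposition \ref{pr:graded}.
\end{proof}

\section{Euler forms}\label{sc:euler}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Let $\cA\subset D^b\coh X$ be as in (1). The Gram matrix of a full exceptional collection is unitriangular, so the Euler form on the free abelian group $K_0(X)$ has determinant one. A basis of $K_0(\cA)$ and the exceptional collection defining $\cA$ give another basis of $K_0(X)$. Its Gram matrix is block triangular, with diagonal blocks $M$ and a unitriangular matrix. Hence $\det M=1$.

Conversely, let $M\in\mathrm{SL}_n(\bZ)$, and write its transpose as a product of elementary matrices
\[
 M^{\mathsf T}=\prod_{s=1}^{\ell}\bigl(1+(-1)^{\delta_s}U_{i_sj_s}\bigr),
 \qquad i_s\ne j_s,\quad\delta_s\in\{0,1\},
\]
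where $U_{ij}$ are the matrix units. We use an iterated twisted tensor product of the kind considered in \cite{Orlov_twisted}. Let $Q$ be the quiver with vertices $1,\dots,n$ and arrows $x_s:i_s\to j_s$ of degree $\delta_s$. Let $I$ be generated by the paths $x_sx_t$ with $s>t$. Since there are no loops, the non-zero paths of $A=kQ/I$ are exactly those with strictly increasing indices. In particular $A$ is finite-dimensional, and the Euler characteristic of $e_iA^\delta e_j$ is the $(i,j)$-entry of $M^{\mathsf T}$.

The radical of $e_iA$ is the direct sum of the modules $x_sA$ with $i_s=i$. The kernel of $e_{j_s}A\to x_sA$ is the direct sum of the modules $x_tA$ with $i_t=j_s$ and $t<s$. By induction on $s$, each $x_sA$ has finite projective dimension, so $A$ has finite global dimension.

By Theorem \ref{th:main}, the category $\cA=\Perf A^\delta$ is the orthogonal of an exceptional collection on a tower. Its Grothendieck group is free of rank $n$ by Proposition \ref{pr:graded}. One has
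\[
 \chi(e_iA^\delta,e_jA^\delta)=\chi(e_jA^\delta e_i)=M_{ij}.
\]
Since $M$ is unimodular, the classes of the modules $e_iA^\delta$ form a basis of $K_0(\cA)$, and its Gram matrix is $M$.
\end{proof}

\end{document}
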